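# Replicating Periodic Windows at Prescribed Points of the Parameter Space of Driven Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak periodic perturbations have been seen numerically to split the shrimp-shaped periodic windows of driven oscillators into nearby copies. For the Duffing and Josephson oscillators, we prove that shrimps can be placed wherever the motion is chaotic. Given finitely many chaotic parameter values, one finite sum of harmonics with arbitrarily small total amplitude creates a shrimp centered at each of them. Each new stable orbit follows a chosen unstable orbit of the chaotic attractor. We also prove that, at every parameter value, an arbitrarily weak periodic perturbation sends all but an arbitrarily small fraction of the initial conditions to a bounded number of stable periodic orbits.

## I. Introduction

The chaotic regions of two-parameter dissipative systems are interrupted by periodic windows, many of which have the shape called a shrimp [1,2]. Gonchenko, Li and Turaev [3] proved that shrimps accumulate at a generically unfolded pair of quadratic homoclinic tangencies. Windows are expected near typical chaotic parameters with one positive Lyapunov exponent [4]. However, the required tangencies are not known to occur near every chaotic parameter of a given oscillator.

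A window that covers a formerly chaotic parameter amounts to control of chaos. Feedback achieves control with small forces [5]. Without feedback, there are numerical results for a weak harmonic [6] and for optimized periodic signals [7], Melnikov criteria near integrable limits [8], and analytical results for particular systems [9]. General theorems that create sinks or tangencies [10] use state-dependent perturbations that are small only in the $C^1$ topology.

Medeiros, de Souza, Medrano-T. and Caldas [11] found numerically that a weak harmonic duplicates shrimps of the Duffing and Josephson oscillators. They conjectured that the replicas are tied to chaos control and reproduce orbits of the unperturbed system. Manchein, da Silva and Beims [12] then used perturbations of period $k$ to obtain $k$ copies of windows of the Hénon map. Their results are numerical up to $k=10$ and analytical for period two. In both works the copies split off an existing window and stay near it when the perturbation is weak.

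Here we remove that restriction and give proofs. Theorem 1 places any finite number of shrimps at arbitrary prescribed chaotic parameters, using one arbitrarily weak perturbation. Theorem 2 makes nearly all initial conditions asymptotically periodic, with no hypothesis on the unperturbed dynamics. Neither result assumes a nearby window, a tangency, a genericity condition or closeness to an integrable limit. As in [7,12], the waveform is designed, and in general it is not a single harmonic.

Section II treats the unperturbed Duffing oscillator. Section III constructs the replicas, and Section IV deals with basins of attraction. Section V extends the results to the Josephson junction, and Section VI concludes.

## II. Chaos and shrimps in the Duffing oscillator

We study

$$
\ddot x+c\dot x+g(x)=f(t)+u(t),\qquad g(x)=x^3,\quad f(t)=\beta\cos\omega t. \tag{1}
$$

The frequency $\omega$ is fixed, $T=2\pi/\omega$, and the parameter is $\mu=(c,\beta)$ with $c,\beta>0$. The perturbation satisfies $|u|\le1$.

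The flow over a time $t$ multiplies areas by $e^{-ct}$. The function

$$V=\tfrac12(\dot x+cx/2)^2+\tfrac18c^2x^2+\tfrac14x^4$$

satisfies $\dot V=-\tfrac c2(\dot x^2+x^4)+(f+u)(\dot x+cx/2)$. Hence a large sublevel set $K$ is mapped into its interior and absorbs every bounded set, for all such $u$. Let $P$ be the time-$T$ map for $u=0$.

We call $\mu$ **chaotic** if $\limsup_n n^{-1}\ln\|DP^n(z)\|>0$ on a set of positive area.

The standard shrimp is the bifurcation diagram of the family [2,3]

$$
(X,Y)\mapsto\big(0,\;M_2-(M_1-Y^2)^2\big). \tag{2}
$$

Suppose $u$ has a period that is a multiple of $T$. We say that (1) has an **$(R,\varepsilon)$-shrimp centered at $\mu_*$** if its map over that period is $\varepsilon$-close to (2) in the $C^R$ norm on the box $|X|,|Y|,|M_1|,|M_2|\le R$. Here $(M_1,M_2)$ is an invertible linear function of $\mu-\mu_*$, and $(X,Y)$ are local coordinates depending analytically on $\mu$. For large $R$ and small $\varepsilon$, such a window reproduces any prescribed compact family of stable cycles and nondegenerate bifurcations of (2).

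A saddle periodic point $p$ of $P$ is **embedded** if it has a transverse homoclinic point and $W^u(p)\subset\overline{W^s(p)}$.

**Lemma 1.** *At every chaotic parameter there is an embedded saddle.*

*Proof.* We use three results on $C^\infty$ diffeomorphisms of closed surfaces.

- Almost every point with positive upper Lyapunov exponent lies in the basin of an ergodic SRB measure of positive entropy [13].
- The support of such a measure contains the unstable manifolds of almost all its points [14].
- For an ergodic measure of positive entropy, there is a saddle orbit $\mathcal O$ with transverse homoclinic points such that $W^u(z)$ meets $W^s(\mathcal O)$ transversally for almost every $z$ [15].

Cut off the vector field outside a large set, so that $P$ extends to the sphere. We obtain an SRB measure $\nu$ supported in $K$, and an orbit $\mathcal O$ of some period $l$. Fix $p\in\mathcal O$ and put $Q=P^l$. By the inclination lemma, $p$ has a transverse homoclinic point for $Q$.

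The measure $\nu$ has finitely many $Q$-ergodic components, all SRB. For one of them, $\nu'$, the curve $W^u(z)$ meets $W^s(p)$ transversally for almost every $z$, say at $z'$. The iterates of $W^u(z)$ accumulate on $W^u(p)$, so $W^u(p)\subset\operatorname{supp}\nu'$.

The points $Q^{-n}z'\in W^s(p)$ are asymptotic to $Q^{-n}z$, which returns arbitrarily close to $z$. Thus $\operatorname{supp}\nu'\subset\overline{W^s(p)}$. ∎

The argument applies to every saddle orbit homoclinically related to $\mathcal O$, and these orbits are dense in $\operatorname{supp}\nu$ [15]. Next we show that area contraction forces the unstable manifold to fold sharply.

**Lemma 2.** *If a saddle $p$ has a transverse homoclinic point, there is a point $z\in\overline{W^u(p)}$ at which every direction is a limit of tangent directions of $W^u(p)$.*

*Proof.* Suppose not. Near each point of the compact set $\overline{W^u(p)}$, the tangents then stay away from some direction, so small arcs of $W^u(p)$ are Lipschitz graphs. By compactness there are $\rho>0$ and $C\ge1$ such that:

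(∗) Every arc of $W^u(p)$ of diameter less than $\rho$ has length at most $C$ times the distance between its ends.

Let $Q$ be an iterate of $P$ fixing $p$. Join a transverse homoclinic point to its $Q$-image along $W^u(p)$ and along $W^s(p)$. These arcs differ, so a subarc of each bounds a Jordan domain $D$. The area of $D_n=Q^nD$ tends to zero, and its stable side shrinks to $p$.

Fix $\delta$ with $(2+2C)\delta<\rho$. For large $n$, we can translate a square grid of mesh $\delta$ so that no vertex lies in $\overline{D_n}$, no line meets the stable side, and all lines are transverse to the unstable side. Indeed, the first two conditions exclude a small measure of translations, and the third excludes a null set by Sard's theorem.

The grid cuts $D_n$ along finitely many disjoint chords shorter than $\delta$. Each resulting cell lies in one square, and the cells form a tree. Take as root the cell adjacent to the stable side. Every chord subtends an arc of the unstable side.

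We claim that all these arcs have length at most $C\delta$, and argue by induction from the leaves. Consider a chord and the cell just beyond it, and assume the claim for the other chords of that cell. The subtended arc stays within $C\delta$ of the cell, so its diameter is below $\rho$. Then (∗) gives the claim.

At the root we obtain $\operatorname{diam}\partial D_n\le(2+2C)\delta$. Since $\delta$ is arbitrary, $\partial D_n$ converges uniformly to $p$. For large $n$, this Jordan curve therefore lies in the local stable manifold, which is an arc. This is impossible. ∎

## III. Placing replicas with a weak perturbation

Together with (1) we consider the variational equation

$$
\ddot\xi+c\dot\xi+q\,\xi=0,\qquad q=g'(x). \tag{3}
$$

A *state* is a point $(x,\dot x)$ with a nonzero vector $(\xi,\dot\xi)$. A *pulse* is a smooth perturbation with compact support in $(0,\tau)$, where $\tau$ is a multiple of $T$.

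Let $\Theta$ be a local inverse of $g'$. Where $\xi g''(x)\ne0$, the function $\xi$ determines the solution and the perturbation:

$$
x=\Theta\Big(-\frac{\ddot\xi+c\dot\xi}{\xi}\Big),\qquad u=\ddot x+c\dot x+g(x)-f. \tag{4}
$$

This is an instance of flatness in the sense of control theory [16].

**Lemma 3.** *Let the drive $f$ be any smooth function that is nonconstant on $[0,\tau]$, and fix a state $a_*$. For states $a,b$ near $a_*$, there is a pulse that carries $a$, in time $\tau$, to the state that $b$ reaches without perturbation. The pulse tends to zero with all derivatives as $a,b\to a_*$. It is supported in an interval $J$ on which the new solution satisfies $\xi g'(x)g''(x)\ne0$.*

*Proof.* The solution $x_*$ issuing from $a_*$ is nonconstant because $f$ is. The zeros of $g'g''$ and of $\xi_*$ are isolated. Hence $\xi_*g'(x_*)g''(x_*)\ne0$ on some short closed interval $J\subset(0,\tau)$.

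Let $\chi$ be a smooth step from $0$ to $1$ inside $J$, and let $\xi_a,\xi_b$ be the unperturbed variational solutions. On $J$, put $\xi=(1-\chi)\xi_a+\chi\xi_b$ and define $x,u$ by (4). Near the two ends of $J$, this agrees with the solutions issuing from $a$ and $b$, respectively. As $a,b\to a_*$, we have $\xi\to\xi_*$ in $C^\infty(J)$, so $u\to0$. ∎

Now let $p$ be a saddle fixed by the time-$\tau$ map. A *tangency pulse* carries a state tangent to $W^u(p)$ to a state tangent to $W^s(p)$. Extend the corresponding solution $(x,\xi)$ to all times, and put $\psi=e^{ct}\xi$. The multipliers of $p$ have product $e^{-c\tau}$, so $\psi$ and $\dot\psi$ decay exponentially in both time directions. Define

$$
\kappa=\int_{\mathbb R}\psi\,g''(x)\,\xi^2\,dt,\qquad
\mathbf v=\Big(-\int_{\mathbb R}\psi\,\dot x\,dt,\ \int_{\mathbb R}\psi\cos\omega t\,dt\Big). \tag{5}
$$

**Lemma 4.** *An embedded saddle admits two tangency pulses, arbitrarily small in $C^2$, that both have $\kappa\neq0$ and whose vectors $\mathbf v$ are linearly independent.*

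*Proof.* The point $z$ of Lemma 2 lies in $\overline{W^s(p)}$. Some direction at $z$ is therefore a limit of tangents to $W^s(p)$, and it is also a limit of tangents to $W^u(p)$. Lemma 3 gives an arbitrarily small tangency pulse.

Fix a nonzero $\ell=(\ell_1,\ell_2)\in\mathbb R^2$. We show that a further small change makes $\kappa\ne0$ and $\ell\cdot\mathbf v\ne0$. Applying this twice, the second time with $\ell$ orthogonal to the first vector $\mathbf v$, proves the lemma.

Replace $\xi$ by $\xi+\theta\zeta$, with $\zeta$ supported inside $J$, and use (4). The result is again a tangency pulse. If (4) remains defined for $0\le\theta\le1$, then $\kappa$ and $\mathbf v$ are analytic in $\theta$. So it suffices to make the quantity in question take different values at $\theta=0$ and $\theta=1$. It is then nonzero for all small $\theta>0$.

If $\ell_1=0$, any small $\zeta$ with $\int e^{ct}\zeta\cos\omega t\,dt\ne0$ changes $\ell\cdot\mathbf v$.

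For the other cases, note that $\ddot\psi-c\dot\psi+q\psi=0$ and $q\psi\ne0$ on $J$. Hence $\dot\psi\neq0$ on a subinterval. Take a small bump $\chi$ there and set

$$\zeta=N^{-2}\,\xi\,\chi\cos Nt .$$

As $N\to\infty$, we have $\zeta\to0$ in $C^1$, while $q$ becomes $q+\theta\chi\cos Nt+O(1/N)$. For a function $H$, write

$$\Delta H=\frac1{2\pi}\int_0^{2\pi}H(q+\chi\cos\varphi)\,d\varphi-H(q).$$

Between $\theta=0$ and $\theta=1$, the changes of $\kappa$ and $\mathbf v$ tend to

$$
\int_J\psi\xi^2\,\Delta(g''\circ\Theta)\,dt
\qquad\text{and}\qquad
\Big(\int_J\dot\psi\,\Delta\Theta\,dt,\ 0\Big),
$$

where we integrated by parts in the first component of $\mathbf v$.

Both $\Theta=\pm\sqrt{q/3}$ and $g''\circ\Theta=\pm\sqrt{12q}$ have nonvanishing second derivative. By Jensen's inequality, each integrand has one strict sign wherever $\chi\neq0$, so both integrals are nonzero. We first arrange $\kappa\ne0$, and then $\ell\cdot\mathbf v\ne0$ by a smaller change. ∎

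To treat several parameters with one signal, we give each its own time slots. While one system receives its pulse, the others wait near their saddles, where that pulse has little effect.

**Theorem 1.** *Let $\mu_1,\dots,\mu_m$ be chaotic parameters, and choose an embedded saddle $p_j$ at each. For every integer $R\ge1$ and every $\varepsilon>0$ there is a finite sum*

$$
u(t)=\sum_l\alpha_l\cos(\Omega_lt+\varphi_l),\qquad \Omega_l/\omega\in\mathbb Q,\qquad\sum_l|\alpha_l|<\varepsilon,
$$

*such that, for every $j$:*

1. *Equation (1) has an $(R,\varepsilon)$-shrimp centered at $\mu_j$, whose parameter box has diameter less than $\varepsilon$.*
2. *At $\mu_j$, this shrimp has an exponentially stable periodic solution that stays within $\varepsilon$ of the unperturbed solution through $p_j$, except during a fraction at most $\varepsilon$ of its period.*

*Proof.* We adapt the rescaling of return maps in Shilnikov cross coordinates, as used in [3], to a perturbed passage near the saddle.

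**Step 1: the signal.** Choose $\tau$ so that all $p_j$ are fixed by the time-$\tau$ maps. For each $j$, take the two pulses $u_{j1},u_{j2}$ of Lemma 4. Take also pulses $b_{ji}$ with $\int\psi_{ji}b_{ji}\,dt\ne0$.

For a large integer $k$, start the pulse $u_{ji}+a_{ji}b_{ji}$ at time $((i-1)m+j)k\tau$, and repeat with period $L=2mk\tau$. The small numbers $a=(a_{ji})$ are chosen in Step 4. System $j$ receives its own two pulses alternately, $mk$ steps of length $\tau$ apart. We fix $j$ and omit it from the notation.

Use affine coordinates $(s,y)$ along the eigenvectors of $p$, with multipliers $|\lambda|<1<|\gamma|$. Fix a small $\vartheta>0$, depending only on the multipliers. Then choose $r$ small, and then all pulses small. On the complex polydisc $|s|,|y|\le r$, and for complex $(\mu,a)$ near $(\mu_j,0)$, every step, with or without a pulse, is a holomorphic map

$$
(s,y)\mapsto(\lambda s,\gamma y)+\mathcal R(s,y),\qquad |\mathcal R|\le\vartheta r,\quad\|D\mathcal R\|\le\vartheta, \tag{6}
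$$

in the maximum norm. The unperturbed local invariant manifolds are graphs $s=E(y,\mu)$ and $y=S(s,\mu)$.

**Step 2: the excursions.** Choose $n_0$ so that both tangency solutions lie on these graphs, well inside the polydisc, at the times $\mp n_0\tau$. Let $\Gamma_i=(\Gamma_i^s,\Gamma_i^y)$ be the map between these times under pulse $i$. The splitting of the tangency is

$$
\sigma_i(y,\mu,a_i)=\Gamma_i^y(E(y),y)-S\big(\Gamma_i^s(E(y),y)\big).
$$

At the tangency, $\sigma_i=\partial_y\sigma_i=0$. Normalize $\xi$ to be the derivative of the solution with respect to $y$. Then, for a constant $D_i\ne0$,

$$
D_i\,\partial_y^2\sigma_i=-\kappa_i,\qquad D_i\,\partial_\mu\sigma_i=\mathbf v_i,\qquad D_i\,\partial_{a_i}\sigma_i=\int\psi_ib_i\,dt. \tag{7}
$$

This is the usual Melnikov computation. If $\ddot\eta+c\dot\eta+q\eta=h$, then $W=e^{ct}(\xi\dot\eta-\dot\xi\eta)$ satisfies $\dot W=\psi h$. Apply this to the derivatives of the solutions in the unstable and stable manifolds, which are bounded on their respective half-lines. The jump of $W$ at time $n_0\tau$ is then $\int_{\mathbb R}\psi h\,dt$. It is also $D_i$ times the corresponding derivative of $\sigma_i$, and $D_i\ne0$ because the $y$-axis is transverse to the stable manifold. Taking $h=-g''(x)\xi^2$, $-\dot x$, $\cos\omega t$ and $b_i$ gives (7).

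**Step 3: the passages.** Excursion $i$ is followed by $n=mk-2n_0$ steps of the form (6). Prescribe the initial $s$ and the final $y$. Solving the $s$-equations forward and the $y$-equations backward is a contraction on sequences in the polydisc, uniformly in $n$. Thus the passage is given by bounded holomorphic functions

$$
s_{\rm out}=E_i(s_{\rm in},y_{\rm out}),\qquad y_{\rm in}=S_i(s_{\rm in},y_{\rm out}),
$$

which also depend on $(\mu,a)$.

The contraction couples only neighboring steps, so the influence of any step decays geometrically with distance. The first and last $k-n_0-1$ steps contain no pulse. Hence, as $k\to\infty$,

$$
E_i\to E(y_{\rm out},\mu),\qquad S_i\to S(s_{\rm in},\mu). \tag{8}
$$

By Cauchy's estimates, all derivatives converge on smaller polydiscs.

The cone $|ds|\le|dy|$ is invariant under (6). Therefore $1/\partial_yS_i$ is a product of $n$ holomorphic factors, each within $\vartheta$ of $\gamma$. Put $\rho=|\gamma|^{-n}$. Write $A\lesssim B$ for $|A|\le Ce^{C'\vartheta n}B$, where $C$ is independent of $k$ and $C'$ depends only on $\gamma$. Then

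$$
(\partial_yS_i)^{\pm1}\lesssim\rho^{\pm1},\qquad
\nabla\ln\partial_yS_i=O(n),\qquad
\partial_sE_i=e^{-c\tau n}\,\partial_yS_i. \tag{9}
$$

The second relation is Cauchy's estimate for a logarithm of size $O(n)$, and it includes the parameter derivatives. The third holds because the Jacobian of the passage is $\partial_sE_i/\partial_yS_i$.

**Step 4: the central orbits.** Let $y_i$ be the $y$-coordinate at the start of excursion $i$, and $s_i$ the $s$-coordinate at its end. Indices are taken modulo 2. Half a period is the map $(s_{i-1},y_i)\mapsto(s_i,y_{i+1})$ defined by

$$
\begin{aligned}
s_i&=\Lambda_i:=\Gamma_i^s\big(E_{i-1}(s_{i-1},y_i),y_i\big),\\
0&=\Sigma_i:=\Gamma_i^y\big(E_{i-1}(s_{i-1},y_i),y_i\big)-S_i(\Lambda_i,y_{i+1}).
\end{aligned} \tag{10}
$$

The pair $(s_{i-1},y_i)$ is a local coordinate system because $\partial_sE_{i-1}\ne0$.

At $\mu=\mu_j$, impose (10) and $\partial_{y_i}\Sigma_i=0$, for $i=1,2$ and all $j$ at once. These are $6m$ equations in the $6m$ unknowns $s_{ji},y_{ji},a_{ji}$. By (8), they converge in $C^1$ to $2m$ uncoupled systems

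$$s_i=\Gamma_i^s(E(y_i),y_i),\qquad \sigma_i=0,\qquad \partial_y\sigma_i=0 .$$

Each has Jacobian $\pm\,\partial_{a_i}\sigma_i\,\partial_y^2\sigma_i\ne0$ at the tangency. For large $k$ there is thus a real solution $(s^*,y^*,a^*)$ converging to the tangency data, with $a^*\to0$. Fix $a=a^*$.

**Step 5: rescaling.** At the central orbit, put

$$\mathbf w_i=\partial_\mu\Sigma_i,\qquad e_i=\tfrac12\partial_{y_i}^2\Sigma_i,\qquad d_i=\partial_yS_i .$$

By (7), (8) and Lemma 4, the $e_i$ have nonzero limits and the $\mathbf w_i$ have linearly independent limits. Define real scales by

$$
\rho_i^3=-\frac{d_i^2\,d_{i+1}}{e_i^2\,e_{i+1}}.
$$

They satisfy $d_i\rho_{i+1}=-e_i\rho_i^2$ and $\rho_i^{\pm1}\lesssim\rho^{\pm1}$. Set

$$
y_i-y_i^*=\rho_iY_i,\qquad s_i-s_i^*=n\rho_iX_i,\qquad \mathbf w_i\cdot(\mu-\mu_j)=-e_i\rho_i^2M_i .
$$

Let $X,Y,M$ range over any fixed bounded complex set. The displacements of $s$ and $y$ are then $\lesssim\rho$, and that of $\mu$ is $\lesssim\rho^2$. We estimate $\Sigma_i$ in three parts.

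- By (9), moving $y_{i+1}$ contributes $-d_i\rho_{i+1}Y_{i+1}$, with an error $\lesssim\rho^3$.
- The variable $s_{i-1}$ enters only through $E_{i-1}$, so moving it contributes $\lesssim e^{-c\tau n}\rho^2$.
- By Taylor's formula, moving $y_i$ and $\mu$ contributes $e_i\rho_i^2(Y_i^2-M_i)$, with an error $\lesssim\rho^3$.

Dividing by $-e_i\rho_i^2$ turns $\Sigma_i=0$ into

$$
M_i-Y_i^2-Y_{i+1}+\mathcal E_i=0,\qquad \mathcal E_i\lesssim|\gamma|^{-n}+e^{-c\tau n}.
$$

The error tends to zero if $\vartheta$ was chosen with $C'\vartheta<\min(\ln|\gamma|,c\tau)$. The first equation of (10) gives $s_i-s_i^*=O(|\rho_i|)$, so $X_i=O(1/n)$.

By Rouché's theorem, each half-period map is holomorphic and converges to $(X,Y)\mapsto(0,M_i-Y^2)$ on bounded complex sets. The composition of the two converges to (2) with all derivatives. The parameter boxes shrink to $\mu_j$, which gives assertion 1.

The central orbit is stable because its multipliers tend to zero. It spends all but $4n_0$ of its $2mk$ steps in the polydisc. Since $r$ and the pulses are as small as we wish, assertion 2 follows.

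**Step 6: the amplitudes.** A pulse $h$ repeated with period $L\ge\tau$ has Fourier coefficients bounded by

$$(\tau/L)\,\|h\|_{C^2}\min(1,\Omega_l^{-2}),\qquad \Omega_l=2\pi l/L .$$

Their sum is at most $(1+\tau)\|h\|_{C^2}$, whatever $L$ is. The signal has only $2m$ pulses per period, so small pulses give total amplitude below $\varepsilon$ for every large $k$. With $k$ fixed, both assertions persist under uniformly small $L$-periodic changes of $u$. We may therefore truncate the Fourier series. ∎

## IV. Control of nearly all initial conditions

Theorem 1 does not estimate basins of attraction. We now construct weak perturbations whose stable orbits capture nearly everything. Fix $0<\varepsilon\le1$.

Call a drive *admissible* if it is smooth, has a period $\tau$ that is a multiple of $T$, and agrees with $f$ near $t=0$. A *word* $w$ is a smooth perturbation on an interval $[0,n\tau]$ that vanishes near both ends and satisfies $|w|<\varepsilon$. Let $\Phi_w$ be the resulting map. Words can be concatenated, and adding a periodically repeated word to an admissible drive gives an admissible drive. A *sink* is an exponentially stable fixed point.

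**Lemma 5.** *For every parameter, admissible drive and point $z$, there are words $v,w$ such that $\Phi_v(z)$ is a sink of $\Phi_w$.*

*Proof.* Let $Q$ be the period map of the drive. A $\delta$-chain is a sequence that follows $Q$ with errors below $\delta$ at each step. By Lemma 3 and compactness, every $\delta$-chain of points, or of tangent lines, over a fixed bounded set is an exact orbit under some word. The size of this word tends to zero with $\delta$.

By Conley's theory [17], there is a compact invariant chain-transitive set $\mathcal C$ that is reached from $z$ by $\delta$-chains for every $\delta$. It can be chosen to have arbitrarily small compact neighborhoods $U$ with $Q(U)\subset\operatorname{int}U$. Indeed, take a terminal chain class reachable from $z$. The sets reached from it by $\delta$-chains supply the neighborhoods.

All points sufficiently close to $\mathcal C$ can be reached from $z$ by words. So it suffices to make one of them a sink of some $\Phi_w$.

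It even suffices to make it a fixed point that is not a saddle. Since the Jacobian is below 1, such a point is a sink or has a multiplier $\pm1$. In the second case, repeat $w$ twice so that the multiplier is $1$, with eigenvector $e$. By Lemma 3, an extra small pulse keeps the point fixed and sends $e$ to $(1-\delta)e$. For small $\delta$ this is a sink.

Close a fine chain in $\mathcal C$. This gives an arbitrarily small word $w$ with a fixed point $z_0\in\mathcal C$, which we may assume to be a saddle. Selgrade's theorem [18], applied to the suspension, leaves two cases. Either the action of $DQ$ on tangent lines over $\mathcal C$ is chain transitive, or $\mathcal C$ has a dominated splitting. The idea of obtaining sinks from the absence of domination is Mañé's [10].

*Chain-transitive case.* Let $A=D\Phi_w(z_0)$, with eigenlines $E^u,E^s$. A chain from $E^u$ to $E^s$ gives a word that fixes $z_0$ and whose derivative $B$ satisfies $BE^u=E^s$. In the eigenbasis of $A$, the diagonal entry of $B$ in the unstable direction is zero. Hence both the trace and the determinant of $BA^n$ tend to zero. For large $n$, the corresponding concatenation makes $z_0$ a sink.

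*Dominated case.* A small neighborhood $U$ as above carries a continuous, strictly invariant cone field. Choose $U$ with smooth boundary, and let $\hat U$ be its union with the bounded components of its complement. Then $Q(\hat U)\subset\operatorname{int}\hat U$.

The area of $Q^n\hat U$ tends to zero, so all its points become close to its boundary, which lies in $Q(U)$. Hence $Q^n\hat U\subset U$ for large $n$. This set contains $\mathcal C$ and has no holes, so its components are discs.

Choose $w$ so small that each of its steps preserves the cones and maps this set into its interior. Let $D$ be the component containing $z_0$. On $D$ the two halves of the cone can be labeled continuously, and $\Phi_w^2$ preserves the labels. Every fixed point of $\Phi_w^2$ in $D$ thus has positive multipliers, and has index $-1$ if it is a saddle. The Lefschetz number on a disc is $+1$, so some fixed point is not a saddle. ∎

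Now fix parameters $\mu_1,\dots,\mu_m$, with their drives $f$. Let each word act simultaneously on the disjoint union of their phase spaces, and let $K$ denote the union of their absorbing sets.

**Lemma 6.** *For every $k$ there are $r_k>0$ and a finite set $Z_k\subset K$ with the following property. Given $k$ subsets of $K$ of diameter at most $r_k$, there are words $v,w$ such that, on a neighborhood of the closure of each subset, $\Phi_w^n\Phi_v$ converges in $C^1$ to a constant in $Z_k$.*

*Proof.* We first show by induction that, for any $k$ points, some $\Phi_v$ sends all of them into basins of sinks of a common $\Phi_w$. Lemma 5 is the case $k=1$.

Suppose $v,w$ work for the first $k-1$ points. Prolong $v$ by copies of $w$, so that their images lie in small balls which $\Phi_w$ contracts into themselves in adapted norms. Add the periodic repetition of $w$ to the drive. Apply Lemma 5 to this drive and to the image of the last point, with a much smaller $\varepsilon$. The corrections preserve the bound on the words and the contraction of each ball at every step. This completes the induction.

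A pair $v,w$ that works for a tuple also works for a product of small closed balls around it. Cover $K^k$ by the interiors of finitely many such products. Take $r_k$ below a Lebesgue number of the cover, and let $Z_k$ be the set of sinks used. ∎

**Theorem 2.** *For any parameters $\mu_1,\dots,\mu_m$ and any $\varepsilon>0$, there is an integer $N$ with the following property. For every probability distribution $\pi$ of initial conditions and every $\eta>0$, there is a finite sum $u$ of harmonics commensurate with $\omega$, with $\sup|u|<\varepsilon$, such that at each $\mu_j$ at most $N$ exponentially stable periodic solutions attract a set of probability greater than $1-\eta$.*

*Proof.* Work on the disjoint union, replacing $\pi$ by the average of its $m$ copies and $\eta$ by $\eta/m$. Choose $N$ so that any $N+1$ points of $K$ include two within distance $r_1$. Put $r=r_{N+1}$ and $Z=Z_{N+1}$, and cover $K$ by $N'$ Borel subsets of diameter at most $r$.

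Let $\pi'$ be the average of $\pi$ and the uniform distribution on $Z$. Put $\eta'=\frac12\min(\eta,1/|Z|)$, and take a compact set $K_0$ with $\pi'(K_0)>1-\eta'$.

Call a Borel set $\mathcal G\subset K_0$ *gathered* if some word maps $K_0$ into $K$ and maps $\mathcal G$ into $N$ subsets of $K$ of diameter at most $r$. The empty set is gathered by a long zero word. We enlarge gathered sets by merging clusters in pairs, as one does for synchronizing automata.

Suppose a word map $\Phi$ gathers $\mathcal G$. One set of the cover receives at least the fraction $1/N'$ of the mass of $K_0\setminus\mathcal G$. Add its preimage in $K_0$ to $\mathcal G$, obtaining $\mathcal G'$. Then

$$
\pi'(K_0\setminus\mathcal G')\le(1-1/N')\,\pi'(K_0\setminus\mathcal G). \tag{11}
$$

The image $\Phi(\mathcal G')$ lies in $N+1$ sets of diameter at most $r$. Lemma 6 shrinks them toward $N+1$ points as $n\to\infty$. Two of these points are within $r_1$, so a further word, independent of $n$, brings them within $r/2$ of each other. For large $n$, the final images fit into $N$ sets of diameter at most $r$. Thus $\mathcal G'$ is gathered.

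By (11), finitely many repetitions give a gathered set with $\pi'(\mathcal G)>1-\eta'$. Consequently $\pi(\mathcal G)>1-\eta$ and $Z\subset\mathcal G$.

Apply Lemma 6 once more. We obtain words $W_n$ whose maps converge in $C^1$, near $\overline{\mathcal G}$, to a locally constant map with at most $N$ values, all in $Z$. These values lie in $\mathcal G$ itself. Take small disjoint closed balls around them. For large $n$, the map $\Phi_{W_n}$ sends $\overline{\mathcal G}$ into these balls and sends each ball contractively into the interior of one of them.

Repeat $W_n$ periodically. At most $N$ exponentially stable periodic solutions then attract $\overline{\mathcal G}$. The inclusions and contractions persist under uniform approximation of the signal by a trigonometric polynomial. ∎

An aperiodic signal can treat a dense set of parameters at once.

**Corollary.** *Given a countable set of parameters and $\varepsilon>0$, there is a uniform limit $u$ of periodic functions, with $\sup|u|<\varepsilon$, such that almost every solution of (1) has negative largest Lyapunov exponent for all $\mu$ in a $G_\delta$ set containing the given set. In particular, one signal does this on a residual subset of the whole parameter quadrant.*

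*Proof.* Let $\pi$ be equivalent to area, and list the parameters as $\mu_1,\mu_2,\dots$. The proof of Theorem 2 applies to admissible drives. Before the last approximation, it also produces admissible drives. Starting from $u_0=0$, we can therefore correct $u_{n-1}$ by an arbitrarily small amount to a periodic $u_n$ that works at $\mu_1,\dots,\mu_n$ with $\eta=1/n$.

The final inclusions and contractions in that proof survive small changes of $\mu$ and uniformly small changes of the signal, periodic or not. So there are $\delta_n>0$ and an open set $O_n\supset\{\mu_1,\dots,\mu_n\}$ such that the exponent is negative with probability above $1-1/n$ whenever $\mu\in O_n$ and $\sup|u-u_n|\le\delta_n$.

Choose $\sup|u_n-u_{n-1}|<2^{-n}\min(\varepsilon,\delta_1,\dots,\delta_{n-1})$. The limit $u$ has the required property on $\bigcap_l\bigcup_{n\ge l}O_n$. ∎

## V. The Josephson junction oscillator

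The second oscillator of [11] is

$$
\ddot\phi+G\dot\phi+\sin\phi=I+A\sin\omega t+u(t), \tag{12}
$$

with $I$ and $\omega$ fixed and parameter $\mu=(G,A)$, where $G,A>0$. The phase space is a cylinder, and periodicity is understood modulo $2\pi$ in $\phi$.

**Theorem 3.** *Theorems 1 and 2 and the Corollary hold for (12), for every $I$ and every $\omega>0$.*

*Proof.* A time shift puts (12) in the form (1), with $c=G$, $g=\sin$ and $f=I+A\cos\omega t$. The special form of $g$ and the topology of the plane were used in four places.

*Absorbing set.* Take for $K$ the annulus $|\dot\phi|\le(3+|I|+A)/G$. After a cutoff, $P$ again extends to the sphere, as Lemma 1 requires.

*Lemma 2.* Work in the universal cover, with a lift of $Q$ that fixes one lift of $p$. It commutes with translation by $2\pi$, so it fixes all lifts of $p$. A lifted homoclinic point and its image lie on the unstable manifold of one lift and on the stable manifold of one, possibly different, lift. They give a Jordan domain as before. Property (∗) lifts from the cylinder, and the grid argument is unchanged.

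*Lemmas 3 and 4.* The function $g$ is entire, and $g'g''$ has isolated zeros. Where $g'g''\ne0$, both $\Theta=\pm\arccos q+\text{const}$ and $g''\circ\Theta=\mp\sqrt{1-q^2}$ have nonvanishing second derivative.

*Lemma 5.* In the dominated case, the component $D$ may now be an annulus going around the cylinder. Its half-cones form a double cover, consisting of one or two annuli. The derivative of $\Phi_w^2$ acts on this cover and fixes both points over $z_0$, so it maps each component into itself.

The map $\Phi_w$ is homotopic to the identity of the cylinder. It therefore acts trivially on the first homology of $D$, and so does the lifted map on each covering annulus. The Lefschetz number there is $0$. If all fixed points were saddles, each would have index $-1$, because it preserves a half-cone. At least one fixed point exists, so this is a contradiction. The rest of the proof is unchanged. ∎

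## VI. Conclusions

For the Duffing and Josephson oscillators, replicate windows need not lie near an existing window. One arbitrarily weak periodic perturbation puts shrimps at any finite set of chaotic parameters, and their stable orbits follow chosen unstable orbits of the original attractors. For these windows, this establishes the link with chaos control proposed in [11]. A second construction makes nearly all initial conditions asymptotically periodic at any parameter value, with a bound on the number of attractors that does not depend on the captured fraction.

Some hypothesis on the parameter is necessary in Theorem 1. A globally attracting, exponentially stable orbit persists under weak forcing and leaves no room for a shrimp. Likewise, Theorem 2 cannot capture every initial condition at a chaotic parameter, because saddles persist.

The proofs give no upper bound on the period or on the number of harmonics, and no lower bound on the size of the windows. They leave open whether a single harmonic always suffices.

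## References

1. J. A. C. Gallas, Phys. Rev. Lett. **70**, 2714 (1993).
2. J. P. Carcassès, C. Mira, M. Bosch, C. Simó and J. C. Tatjer, Int. J. Bifurcation Chaos **1**, 183 (1991).
3. S. Gonchenko, D. Li and D. Turaev, arXiv:2212.03964.
4. E. Barreto, B. R. Hunt, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **78**, 4561 (1997).
5. E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).
6. Y. Braiman and I. Goldhirsch, Phys. Rev. Lett. **66**, 2545 (1991).
7. R. Mettin and T. Kurz, Phys. Lett. A **206**, 331 (1995); R. Mettin, arXiv:chao-dyn/9610015.
8. R. Chacón, arXiv:nlin/0411052.
9. A. N. Deryugin, A. Yu. Loskutov and V. M. Tereshko, Theor. Math. Phys. **104**, 1162 (1995).
10. R. Mañé, Ann. Math. **116**, 503 (1982); E. R. Pujals and M. Sambarino, Ann. Math. **151**, 961 (2000).
11. E. S. Medeiros, S. L. T. de Souza, R. O. Medrano-T. and I. L. Caldas, Chaos Solitons Fractals **44**, 982 (2011), arXiv:1105.1802.
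12. C. Manchein, R. M. da Silva and M. W. Beims, arXiv:1708.04520.
13. D. Burguet, *SRB measures for $C^\infty$ surface diffeomorphisms*, Invent. Math. **235** (2024), arXiv:2111.06651.
14. F. Ledrappier and L.-S. Young, Ann. Math. **122**, 509 (1985).
15. A. Katok, Publ. Math. IHÉS **51**, 137 (1980); J. Buzzi, S. Crovisier and O. Sarig, Ann. Math. **195**, 421 (2022), arXiv:1811.02240, Theorems 1 and 2.
16. M. Fliess, J. Lévine, P. Martin and P. Rouchon, Int. J. Control **61**, 1327 (1995).
17. C. Conley, *Isolated Invariant Sets and the Morse Index* (AMS, 1978).
18. J. F. Selgrade, Trans. Amer. Math. Soc. **203**, 359 (1975); F. Colonius and W. Kliemann, *The Dynamics of Control* (Birkhäuser, 2000), Chap. 5.
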